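\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\corr}{\mathrm{Corr}}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\core}{\mathrm{core}}

\title{Random Multilinear Forms: Correlation Matches Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a random multilinear form over $\F_2$ can be approximated by polynomials of smaller degree.

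\paragraph*{Correlation of random forms.}
For every $d=d(k)\ge3$, the largest correlation of a random $d$-linear form $f:(\F_2^k)^d\to\F_2$ with a polynomial of degree at most $d-1$ is, with high probability,
\[
(1+o(1))\bigl(1-(1-2^{-k})^d\bigr).
\]
Bhrushundi, Harsha, Hatami, Kopparty and Kumar had proved the bound $2^{-k(1-o(1))}$ against degree less than $d/2$, for $d=2^{o(k)}$. For $d\le k/40$ we show that the correlation is exactly the bias of $f$, and we find all the optimal polynomials.

\paragraph*{Bias of random polynomials.}
The proof uses a new tail bound for the bias of a random low-degree polynomial. In its range of parameters, this bound closes a quadratic gap left by Sberlo and Shpilka.
\end{abstract}

\section{Introduction}

Two questions about low-degree polynomials over $\F_2$ underlie this paper. How much structure can a function have and still be uncorrelated with them? And how often is one of them biased?

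\paragraph{Structured functions with small correlation.}
Correlation bounds against polynomials have been central to circuit complexity since the work of Razborov and Smolensky~\cite{Raz,Smo}. Ben-Eliezer, Hod and Lovett~\cite{BHL} showed that a random polynomial of degree $d$ in $n$ variables has correlation $2^{-\Omega(n/d)}$ with all polynomials of degree $d-1$. For explicit functions, Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola~\cite{CHLLTV} recently obtained $2^{-\Omega(n/d^2)}$, and Li~\cite{Li} matched this with an explicit polynomial of degree $d$. These explicit bounds are nontrivial for $d=O(\sqrt n)$.

Bhrushundi, Harsha, Hatami, Kopparty and Kumar~\cite{BHHKK} studied a far smaller family of candidates, the $d$-linear forms on $d$ blocks of $k=n/d$ variables. For $d=o(n/\log n)$, they proved that a random form has correlation $2^{-k(1-o(1))}$ with all polynomials of degree less than $d/2$. They reach degree $d-1$ only for roughly logarithmic $d$. Their proof is a union bound, and beyond that point there are many more polynomials of degree $d-1$ than there are forms.

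\paragraph{Biased polynomials.}
Such union bounds rest on tail estimates for the bias of a random polynomial, that is, on the weight distribution of Reed--Muller codes near one half. Sberlo and Shpilka~\cite{SS} strengthened the estimate of~\cite{BHL} and also proved a lower bound. As they point out, a gap remains: their lower bound for bias $\eps$ corresponds to their upper bound for bias about $\sqrt\eps$.

\subsection{Our results}

Write $\corr(f,\ell)$ for the largest correlation of $f$ with a polynomial of degree at most $\ell$. A $d$-linear form is zero on every input that has a zero block, and these inputs have density
\[
\beta=\beta(k,d):=1-(1-2^{-k})^d .
\]
Our main theorem says that, asymptotically, lower-degree polynomials can exploit nothing else. Throughout, $k\to\infty$ and $d=d(k)$.

\medskip\noindent{\bf Theorem A. }{\it
Let $d\ge3$ be arbitrary, and let $f:(\F_2^k)^d\to\F_2$ be a uniformly random $d$-linear form. With probability $1-o(1)$,
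\[
\corr(f,d-1)=(1+o(1))\,\bias(f)=(1+o(1))\,\beta .
\]}

The degree $d-1$ is the largest possible, the leading constant is sharp, and there is no upper bound on $d$. In the range of~\cite{BHHKK} the correlation is $(1+o(1))d2^{-k}$. It tends to zero precisely when $d=o(2^k)$. For $d$ up to a constant times $\sqrt n$ we can remove the error term.

\medskip\noindent{\bf Theorem B. }{\it
Let $3\le d\le k/40$. With probability $1-o(1)$, a uniformly random $d$-linear form satisfies
\[
\corr(f,d-1)=\bias(f),
\]
and the polynomials of degree at most $d-1$ closest to $f$ are exactly $f(x+a)-f(x)$ for $a\in(\F_2^k)^d$.}
\medskip

We do not know whether exact equality persists for all larger $d$. Our third result is the tail bound.

\medskip\noindent{\bf Theorem C. }{\it
Let $s\to\infty$, let $m,\ell$ be integers depending on $s$, and put $\omega=s\ell/m$. Assume
\begin{equation}\label{eq:range}
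m/s\to\infty,\qquad m\le s^6,\qquad \omega/\log\log s\to\infty,\qquad \omega\le s^{o(1)} .
\end{equation}
Let $\Phi:\F_2^m\to\F_2$ be any function, and let $U$ be a uniformly random polynomial of degree at most $\ell$. Then, uniformly in $\Phi$,
\[
\Pr\bigl[\bias(\Phi+U)\ge2^{-s}\bigr]\le2^{-\theta\binom m\ell},\qquad\text{where }\theta=e^{-(1+o(1))\omega}.
\]}

The constant $1$ in the exponent of $\theta$ is optimal (Remark~\ref{rem:tight}). The gap described above corresponds to the constant $2$, which would just fail in our application.

\subsection{Methods}

We first \emph{fold} the form, by identifying variables of different blocks along a random bipartite graph. This can only increase the correlation. The folded form has independent random coefficients on the monomials that correspond to perfect matchings, and these are most of the monomials of degree $d$.

Next we replace the union bound by an entropy argument. Let $P$ be chosen after seeing $f$, and put $Q=f+P$. The restrictions of $Q$ to two parallel hyperplanes have the same top-degree part. By submodularity, each restriction roughly halves the entropy deficiency that the choice of $P$ can cause. For $d\ge k^4$ we convert the remaining deficiency into a sharp bound on the bias. For this we use an inequality of Samorodnitsky~\cite{Sam} and the threshold argument of Kudekar et al.~\cite{KKMPSU}.

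For $d\le k^4$ we locate the source of the bias. In each direction $i$, at most one slice $\{x_i=a_i\}$ can be strongly biased. A random affine subspace that projects to about $0.95k$ dimensions in each block misses these $d$ slices, but it still detects any bias they do not account for. We then show that $Q$ has too much entropy on such a subspace to be biased there.

Theorem C is proved by the moment method, as in~\cite{BHL,BHHKK}. We must count tuples of points whose evaluation vectors sum to zero. A Pl\"unnecke inequality for spaces of functions confines almost all linear dependence to a few small sets with short descriptions. Outside these sets, the coordinates of the points can be recovered by linear algebra.

\section{Preliminaries}

Logarithms are to base $2$, and $n=kd$. Let $\poly(m,\ell)$ be the space of functions $\F_2^m\to\F_2$ of degree at most $\ell$. Its dimension is $N(m,\ell)=\sum_{j\le\ell}\binom mj$. Let $\Top(m,\ell)$ be the span of the monomials $z^S=\prod_{u\in S}z_u$ with $|S|=\ell$. The \emph{top part} of $Q\in\poly(m,\ell)$ is its component in $\Top(m,\ell)$. Translating the input does not change the top part. Numerical inequalities are claimed for large $k$ (or $s$).

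\subsection{Bias and correlation}

Put $\mu(Q)=\E_x(-1)^{Q(x)}$. Thus $\bias(Q)=|\mu(Q)|$ and $\corr(Q,\ell)=\max_{P\in\poly(m,\ell)}\mu(Q+P)$.

\begin{fact}\label{fact:corr}
Let $Q,Q'\in\poly(m,\ell)$, and let $\phi$ be a linear map into $\F_2^m$. Then
\[
\corr(Q,\ell-1)\le\corr(Q\circ\phi,\ell-1)
\quad\text{and}\quad
|\mu(Q)\mu(Q')|\le\corr(Q+Q',\ell-1).
\]
\end{fact}
\begin{proof}
We have $\mu(Q+P)=\E_u\,\mu((Q+P)(\phi(\cdot)+u))$ and $\mu(Q)\mu(Q')=\E_u\,\mu(Q+Q'(\cdot+u))$. In both averages the top part does not depend on $u$.
\end{proof}

\begin{fact}\label{fact:bias}
A random $d$-linear form has $\E\,\bias(f)=\beta$ and $\mathrm{Var}(\bias(f))\le2^{-kd}$.
\end{fact}
\begin{proof}
Averaging over one block shows that $\mu(f)\ge0$. Distinct inputs with no zero block give distinct nonzero tensors $x_1\otimes\dots\otimes x_d$. So the values of $f$ on these inputs are uniform and pairwise independent.
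\end{proof}

For small $d$ we use \cite[Theorem 3.4]{BHHKK} with $\eps=1/5$. It states that if $d<2^{k/25}$ and $t<k^{d-1}/25$, then a sum of $t$ independent random tensors $x_1\otimes\dots\otimes x_d$ vanishes with probability at most $2^{-0.9kt}$. For a fixed function $\Phi$, this probability bounds $\E_f\,\mu(f+\Phi)^t$. Taking an even $t\ge k^{d-1}/30$ gives, for $2\le d<2^{k/25}$,
\begin{equation}\label{eq:source}
\Pr_f\bigl[\bias(f+\Phi)\ge2^{-0.6k}\bigr]\le2^{-k^d/100}.
\end{equation}

\subsection{Entropy}

The \emph{deficiency} of a random element $X$ of a finite set $\Omega$ is $D(X)=\log|\Omega|-H(X)$. Surjective linear maps do not increase it. If $B\subseteq\Omega$ has density at most $2^{-\Lambda}$ and $\pi=\Pr[X\in B]$, then conditioning on whether $X\in B$ gives
\begin{equation}\label{eq:event}
D(X)\ge\pi\Lambda-h_2(\pi).
\end{equation}
Here the binary entropy satisfies $h_2(\pi)\le\min\{1,\pi\log(e/\pi)\}$.

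The next lemma follows entropy through the usual recursive decomposition of Reed--Muller codes, in the spirit of polarization arguments~\cite{AY}.

\begin{lemma}\label{lem:entropy}
Let $Q$ be a random element of $\poly(M,\ell)^q$, with any distribution. For $0\le j\le M$, let $D_j$ be the average over $y\in\F_2^{M-j}$ of the deficiency of $Q(\cdot,y)\in\poly(j,\ell)^q$. Let $\Delta_j$ be the deficiency in $\Top(j,\ell)^q$ of the top part of $Q(\cdot,y)$, which does not depend on $y$. Then for $m\le M$,
\[
D_m\le\sum_{j=m}^{M-1}2^{m-j-1}\Delta_j+2^{m-M}D_M .
\]
\end{lemma}
\begin{proof}
Fix $y\in\F_2^{M-j-1}$. Each of $Q(\cdot,0,y)$ and $Q(\cdot,1,y)$ determines their common top part $T$. By submodularity,
\[
H(Q(\cdot,0,y))+H(Q(\cdot,1,y))\ge H(Q(\cdot,\cdot,y))+H(T).
\]
Since $2N(j,\ell)=N(j+1,\ell)+\binom j\ell$, averaging over $y$ gives $2D_j\le D_{j+1}+\Delta_j$. Now iterate.
\end{proof}

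The same identity for $N$ gives the telescoping sum
\begin{equation}\label{eq:tele}
\sum_{j\ge m}2^{m-j-1}\binom j\ell=N(m,\ell).
\end{equation}

\subsection{Folding a form}

Let $G$ be a bipartite graph between $[d]$ and $[m]$ in which each $i\in[d]$ has at most $k$ neighbours. Its \emph{folding map} is $\phi=(\phi_1,\dots,\phi_d):\F_2^m\to(\F_2^k)^d$, where $\phi_i(z)$ lists in order the $z_u$ with $u$ adjacent to $i$, followed by zeros. Call $S\subseteq[m]$ \emph{matchable} if a matching of $G$ covers it. Let $\delta_j$ be the fraction of $j$-subsets of $[m]$ that are not matchable. It is nondecreasing in $j$.

\begin{fact}\label{fact:fold}
For a random $d$-linear form $f$, the top part of $f\circ\phi$ is uniform on the span of the $z^S$ with $S$ a matchable $d$-set.
\end{fact}
\begin{proof}
Each monomial of $f$ becomes zero, drops in degree, or becomes one such $z^S$. Every such $z^S$ arises.
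\end{proof}

Call a linear map $\phi:\F_2^m\to(\F_2^k)^d$ \emph{thin} if, whenever $J\subseteq[d]$ and $|J|\le3$, the rank of $(\phi_i)_{i\in J}$ lies between $0.9k|J|$ and $0.96k|J|$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:fold1}
Let $\frac1{20}\log k\le d\le k^4$, $w=\lceil\log^2d\rceil$ and $m=\lfloor0.95kd/w\rfloor$. Some graph between $[d]$ and $[m]$ has a thin folding map and satisfies $\delta_d\le e^{-0.9w}$ and $\delta_{d-1}\le e^{-1.8w}$.
\end{lemma}

For this $m$, condition \eqref{eq:range} holds whenever $s=\Theta(k)$ and $\ell\in\{d-1,d\}$, with $\omega=(1+o(1))\,ws/(0.95k)$.

\begin{lemma}\label{lem:fold2}
Let $d\ge k^4$, suppose that $d2^{-k}$ has a finite limit, and let $2d\le M\le2d+O(\sqrt{dk})$. Some graph between $[d]$ and $[M]$, with degrees at most $k$ on $[d]$, has $\delta_d\le(1+o(1))\beta$.
\end{lemma}

\section{Correlation with polynomials of degree $d-1$}

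For a function $Q$ on $(\F_2^k)^d$, let $Q_{i,y}$ be its restriction to the slice $x_i=y$. Choose any $a_i$ maximizing $|\mu(Q_{i,a_i})|$, and put
\[
b_i=\mu(Q_{i,a_i}),\qquad \rho(Q)=\mu(Q)-2^{-k}\sum_{i=1}^db_i .
\]
Theorems A and B follow from two statements. The first says that the bias of $f+P$ always comes from one slice in each direction.

\begin{theorem}\label{thm:slices}
Let $3\le d\le k^4$. With probability $1-o(1)$, a random $d$-linear form $f$ satisfies $|\rho(f+P)|<2^{-1.03k}$ for all $P\in\poly(n,d-1)$.
\end{theorem}

\begin{theorem}\label{thm:large}
Let $d\ge k^4$. Then $\E_f\,\corr(f,d-1)\le(1+o(1))\beta$.
\end{theorem}

Their proofs use Theorem C and the following two results about general polynomials. All three are proved in Section~\ref{sec:poly}.

\begin{corollary}\label{cor:top}
Under \eqref{eq:range}, the set of $g\in\Top(m,\ell)$ with $\corr(g,\ell-1)\ge2^{-s}$ has density at most $2^{-\theta\binom m\ell}$, where $\theta=e^{-(1+o(1))\omega}$.
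\end{corollary}

\begin{lemma}\label{lem:linear}
Suppose $m\ge k^4$ and $2^{-2k-1}\le2^{-m}N(m,d)\le2^{-2k}$. Every random element $Q$ of $\poly(m,d)$ satisfies
\[
\E\,\mu(Q)\le\frac{D(Q)}{(1-2/k)N(m,d)}+2^{1-2k}.
\]
\end{lemma}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Since $d\ge3$, Fact~\ref{fact:bias} gives $\bias(f)=(1+o(1))\beta$ with probability $1-o(1)$. Always $\corr(f,d-1)\ge\bias(f)$. If $d\le k^4$, Theorem~\ref{thm:slices} gives $\corr(f,d-1)\le d2^{-k}+2^{-1.03k}=(1+o(1))\beta$. If $d\ge k^4$, the nonnegative variable $\corr(f,d-1)-\bias(f)$ has mean $o(\beta)$ by Theorem~\ref{thm:large}, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $f$ satisfy the conclusion of Theorem~\ref{thm:slices}. Taking $P=0$ gives $\mu(f)\ge d2^{-k}-2^{-1.03k}$. Suppose that $Q=f+P$ has $\mu(Q)\ge\mu(f)$. Then $\sum_i(1-b_i)\le2^{1-0.03k}$. So each $Q_{i,a_i}$ is nonzero on a fraction at most $2^{-0.03k}<2^{-(d-1)}$ of its inputs. As it has degree at most $d-1$, it is identically zero.

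Hence $Q(x+a)-f(x)$ has degree at most $d-1$ and vanishes whenever some $x_i=0$. Any monomial in it would omit some block, and would survive setting that block to zero. So there are no monomials, and $Q(x)=f(x+a)$. Conversely, every translate $Q$ of $f$ has $\mu(Q)=\mu(f)$.
\end{proof}

\subsection{Slices of a random form}

In this subsection $3\le d\le k^4$. If $P\in\poly(n,d-1)$, then the degree $d-1$ part of $P_{i,y}$ does not depend on $y$. So for $Q=f+P$, the degree $d-1$ part of $Q_{i,y}+Q_{i,y'}$ is $f_{i,y+y'}$.

Call $f$ \emph{regular} if the following hold for every $i$.
\begin{itemize}
\item[(R1)] $\corr(f_{i,y},d-2)<2^{-0.6k}$ for all $y\ne0$.
\item[(R2)] For each $P\in\poly(n,d-1)$, at most $2^{0.1k}$ values $y$ have $\bias((f+P)_{i,y})\ge2^{-0.6k}$.
\end{itemize}

\begin{lemma}\label{lem:regular}
A random $d$-linear form is regular with probability $1-o(1)$.
\end{lemma}
\begin{proof}
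Fix $i$. We show that each condition fails with probability $2^{-\Omega(k)}$.

\paragraph*{The case $d\le\frac1{10}\log k$.}
Here
\begin{equation}\label{eq:count}
N(n,d-1)\le e^dk^{d-1}\le k^{d-0.8},
\end{equation}
and likewise $N(n-k,d-2)\le k^{d-1.8}$. By \eqref{eq:source} for $(d-1)$-linear forms, (R1) fails with probability at most $2^{k+k^{d-1.8}-k^{d-1}/100}$. If (R2) fails, some $q=\lceil0.1k\rceil$ of the offending values $y$ are linearly independent. For such values the forms $f_{i,y}$ are independent and uniform. So (R2) fails with probability at most $2^{k^{d-0.8}+kq-qk^{d-1}/100}$. Both bounds suffice since $d\ge3$.

\paragraph*{The case $d>\frac1{10}\log k$.}
Put $\ell=d-1$, and fold the $\ell$ blocks other than $i$ using Lemma~\ref{lem:fold1} with $\ell$ in place of $d$. Let $W\subseteq\Top(m,\ell)$ be the span of the matchable monomials, and let $q=\dim W\ge(1-e^{-0.9w})\binom m\ell$. Let $g_y$ be the top part of $f_{i,y}\circ\phi$. Then $y\mapsto g_y$ is a uniformly random linear map from $\F_2^k$ to $W$.

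Let $B$ be the set in Corollary~\ref{cor:top} for $s=0.6k$, so that $\log|B|\le(1-e^{-0.7w})\binom m\ell$. Its coordinate projection $B'$ to $W$ has density at most $2^{-\Lambda}$ in $W$, where
\[
\Lambda=\tfrac12e^{-0.7w}\binom m\ell\ge k^2 .
\]
By Fact~\ref{fact:corr}, (R1) can fail only if $g_y\in B'$ for some $y\ne0$. This has probability at most $2^{k-\Lambda}$.

Similarly, every $y$ counted in (R2) satisfies $p+g_y\in B'$, for some $p\in W$ depending only on $P$. Let $p=p(f)$ maximize the number of $y$ with $p+g_y\in B'$, and put $\pi_y=\Pr[p+g_y\in B']$. Apply Lemma~\ref{lem:entropy} to the map $y\mapsto p+g_y$, viewed as an element of $\poly(k,1)^q$. All $\Delta_j$ vanish and $D_k\le q$, so
\[
\sum_yD(p+g_y)=2^kD_0\le q .
\]
If $\pi_y\ge2^{-k}$, then \eqref{eq:event} gives $D(p+g_y)\ge\pi_y(\Lambda-k-2)$. Hence $\sum_y\pi_y\le1+2q/\Lambda\le1+4e^{0.7w}=2^{o(k)}$. Markov's inequality finishes the proof.
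\end{proof}

The next lemma shows that thin subspaces measure $\rho$.

\begin{lemma}\label{lem:sample}
Let $f$ be regular, let $P\in\poly(n,d-1)$, and suppose that $Q=f+P$ has $|\rho(Q)|\ge2^{-1.03k}$. Let $\phi$ be thin. Choose $A\in\mathrm{GL}_k(\F_2)^d$ and $u\in(\F_2^k)^d$ uniformly. With probability $1-o(1)$, uniformly in $Q$,
\[
\bigl|\mu\bigl(Q(A\phi(\cdot)+u)\bigr)-\rho(Q)\bigr|\le|\rho(Q)|/2 .
\]
\end{lemma}
\begin{proof}
The function $F(x)=(-1)^{Q(x)}-\sum_ib_i\mathbf 1[x_i=a_i]$ has mean $\rho(Q)$. Let $W_j$ be the sum of $\widehat F(\xi)^2$ over the $\xi\in(\F_2^k)^d$ with exactly $j$ nonzero blocks. For $j\ge2$ these coefficients are those of $(-1)^Q$. In particular $\sum_{j\ge3}W_j\le1$.

The Fourier weight of $(-1)^Q$ on $\{\xi:\xi_i=0\}$ equals $\E_{y,y'}\,\mu(Q_{i,y}+Q_{i,y'})$, which is at most $2^{-k}+2^{-0.6k}$ by (R1). Since $d\ge3$, this gives $W_2\le2d\,2^{-0.6k}$.

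For $y\ne a_i$, Fact~\ref{fact:corr} and (R1) give $\mu(Q_{i,y})^2\le|\mu(Q_{i,y})\,b_i|\le2^{-0.6k}$. Up to an additive constant, $\E[F\mid x_i=y]$ equals $\mu(Q_{i,y})\mathbf 1[y\ne a_i]$. By (R2),
\[
W_1\le\sum_i2^{-k}\sum_{y\ne a_i}\mu(Q_{i,y})^2
\le d\,2^{-k}\bigl(2^{0.1k}2^{-0.6k}+2^k2^{-1.2k}\bigr)\le2d\,2^{-1.2k}.
\]

Let $X=\E_zF(A\phi(z)+u)$. Its mean is $\rho(Q)$, and
\[
\mathrm{Var}(X)=\sum_{\xi\ne0}\widehat F(\xi)^2\,\Pr_A\Bigl[\sum_i\phi_i^{\mathsf T}A_i^{\mathsf T}\xi_i=0\Bigr].
\]
Suppose $\xi$ has $j$ nonzero blocks. Pick $\min\{j,3\}$ of them and condition on the other $A_i$. The picked vectors $A_i^{\mathsf T}\xi_i$ are independent uniform nonzero vectors. By thinness, the probability above is at most $2\cdot2^{-0.9k\min\{j,3\}}$. Therefore
\[
\mathrm{Var}(X)\le4d\,2^{-2.1k}+4d\,2^{-2.4k}+2\cdot2^{-2.7k}=o(\rho(Q)^2).
\]
Finally, the image of $A\phi(\cdot)+u$ meets some slice $x_i=a_i$ with probability at most $d\,2^{-0.04k}$. Otherwise $X=\mu(Q(A\phi(\cdot)+u))$. Now apply Chebyshev's inequality.
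\end{proof}

\subsection{Proof of Theorem~\ref{thm:slices}}

Call $f$ \emph{bad} if it is regular and $|\rho(f+P_f)|\ge2^{-1.03k}$ for some $P_f\in\poly(n,d-1)$. For other $f$ put $P_f=0$. By Lemma~\ref{lem:regular}, it suffices to show that $\Pr[f\text{ is bad}]=o(1)$.

\paragraph*{The case $d\le\frac1{10}\log k$.}
Let $r=\lceil k/20\rceil$, and let $Y\subseteq\F_2^k$ be the subspace on which the last $r$ coordinates vanish. The inclusion of $Y^d$ is thin. Call $f$ \emph{positive} if, for some $P\in\poly(n,d-1)$, the function $(-1)^{f+P}$ has positive mean on at least $90\%$ of the cosets of $Y^d$. If $f$ is bad, then by Lemma~\ref{lem:sample} the form $f\circ A$ is positive for at least half of all $A$. (If $\rho<0$, add $1$ to $P_f$.) Since $f\circ A$ is uniform, $\Pr[f\text{ is bad}]\le2\Pr[f\text{ is positive}]$.

Write $f=f'+g$, where $g$ collects the monomials that use only the last $r$ coordinates of each block. Then $g$ is a uniform $d$-linear form on $(\F_2^r)^d$, independent of $f'$, and constant on each coset of $Y^d$. For fixed $f'$ and $P$, positivity forces $g$ to agree with a fixed function on $90\%$ of its inputs. By \eqref{eq:source} this has probability at most $2^{-r^d/100}$. As $r^d\ge20^{-d}k^d\ge k^{d-0.5}$, the bound \eqref{eq:count} allows a union bound over $P$.

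\paragraph*{The case $d>\frac1{10}\log k$.}
Take $w,m,G,\phi$ from Lemma~\ref{lem:fold1}. Put $r=\lfloor0.04k\rfloor$ and $M=m+r$. Add to $G$ the vertices $m+1,\dots,M$, each adjacent to all of $[d]$. Degrees on $[d]$ remain at most $k$, and the new folding map satisfies $\phi^+(z,y)=\phi(z)+\phi^+(0,y)$. Fix $A$ and $u$, and consider
\[
\widetilde Q(z,y)=(f+P_f)(A\phi^+(z,y)+u),\qquad
\pi=\Pr_{f,y}\bigl[\bias(\widetilde Q(\cdot,y))\ge2^{-1.04k}\bigr].
\]
By Lemma~\ref{lem:sample}, the average of $\pi$ over $A,u$ is at least $(1-o(1))\Pr[f\text{ is bad}]$. We show that $\pi=o(1)$ for all $A,u$.

Apply Lemma~\ref{lem:entropy} to $\widetilde Q\in\poly(M,d)$. By Fact~\ref{fact:fold}, $\Delta_j$ is the number of unmatchable $d$-subsets of $[j]$. A $d$-set is matchable exactly when its intersection with $[m]$ is. Hence for $j\ge m$,
\[
\Delta_j\le\Delta_m+\delta_{d-1}\left(\binom jd-\binom md\right).
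\]
Using \eqref{eq:tele}, we get
\begin{equation}\label{eq:upper}
D_m-\Delta_m\le\delta_{d-1}N(m,d-1)+2^{-r}N(M,d)\le3e^{-1.8w}\binom m{d-1}.
\end{equation}
The last step uses $N(m,d-1)\le2\binom m{d-1}$, $N(M,d)\le k\,e^{O(w)}\binom m{d-1}$ and $w=O(\log^2k)$.

Now condition on the top part of $\widetilde Q(\cdot,y)$. This confines $\widetilde Q(\cdot,y)$ to a coset of $\poly(m,d-1)$. By the chain rule, its average deficiency within that coset is $D_m-\Delta_m$. Theorem C with $s=1.04k$ and $\ell=d-1$ applies to each coset, with $\theta\ge e^{-1.1w}$. So \eqref{eq:event} gives
\[
D_m-\Delta_m\ge\pi\,e^{-1.1w}\binom m{d-1}-1 .
\]
Comparing with \eqref{eq:upper}, we find $\pi=O(e^{-0.7w})=o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:large}}

If $d2^{-k}\to\infty$, then $\beta\to1$ and the claim is trivial. Passing to a subsequence, we may therefore assume that $d2^{-k}$ has a finite limit.

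Let $R_j=2^{-j}N(j,d)$, so that $R_j/2\le R_{j+1}\le R_j$. Let $m$ be least with $R_m\le2^{-2k}$, and let $M$ be least with $R_M\le2^{-5k}$. Hoeffding's inequality gives $2d\le m\le M\le2d+O(\sqrt{dk})$. Take $\phi$ from Lemma~\ref{lem:fold2}. By Fact~\ref{fact:corr}, for each $f$ there is $Q\in\poly(M,d)$ with the same top part as $f\circ\phi$ and with $\mu(Q)\ge\corr(f,d-1)$.

Again $\Delta_j$ counts the unmatchable $d$-sets among the first $j$ variables. Its average over all orderings of the $M$ variables is $\delta_d\binom jd$. By Lemma~\ref{lem:entropy} and \eqref{eq:tele}, some ordering has
\[
D_m\le\delta_dN(m,d)+2^mR_M\le(\delta_d+2^{-2k})N(m,d).
\]
Apply Lemma~\ref{lem:linear} to each $Q(\cdot,y)$ and average over $y$. This gives $\E\,\mu(Q)\le(1+o(1))\delta_d+O(2^{-2k})\le(1+o(1))\beta$. \qed

\section{Bias of random polynomials}\label{sec:poly}

For $x\in\F_2^j$, let $v_\ell(x)$ list the values at $x$ of all monomials of degree at most $\ell$. For $E\subseteq\F_2^j$, let $\rk_\ell(E)$ be the rank of $v_\ell(E)$. Equivalently, it is the dimension of $\poly(j,\ell)$ restricted to $E$. The \emph{closure} $\cl_\ell(E)$ is the set of $x$ with $v_\ell(x)$ in the span of $v_\ell(E)$. We use the following known bound~\cite{Wei,KS,BHL}, valid for integers $h$:
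\begin{equation}\label{eq:wei}
|E|\ge2^h\quad\Longrightarrow\quad\rk_\ell(E)\ge N(h,\ell).
\end{equation}

\subsection{Growth of spaces of functions}

For spaces $A,B$ of $\F_2$-valued functions on a finite set, let $AB$ be the span of the pointwise products. The following is Petridis's proof~\cite{Pet} of Pl\"unnecke's inequality, which Lecouvey~\cite{Lec} adapted to vector spaces. We include it because we cannot assume that the functions are invertible.

\begin{lemma}\label{lem:plunnecke}
If $A\ne0$ and $\dim AB\le K\dim A$, then some nonzero subspace $A'\subseteq A$ has $\dim A'B^L\le K^L\dim A'$ for all $L\ge1$.
\end{lemma}
\begin{proof}
Let $A'$ minimize $K'=\dim A'B/\dim A'$, so that $K'\le K$. It suffices to show that $\dim CA'B\le K'\dim CA'$ for every space $C$, and then to take $C=B,B^2,\dots$. We induct on $\dim C$. Write $C=C'+\langle c\rangle$ and $A''=\{g\in A':cg\in C'A'\}$. Then $\dim CA'=\dim C'A'+\dim A'-\dim A''$. Multiplication by $c$ maps $A'B$ onto $CA'B/C'A'B$ and kills $A''B$. Hence
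\[
\dim CA'B\le\dim C'A'B+\dim A'B-\dim A''B\le K'(\dim C'A'+\dim A'-\dim A''),
\]
by the induction hypothesis and the minimality of $K'$.
\end{proof}

\subsection{Proof of Theorem C}

Fix $\eps>0$, and set
\[
s'=\lceil(1+\eps)s\rceil,\quad m_0=m-s',\quad a=\ell-8,\quad h=\lfloor m/4\rfloor,\quad L=\lceil\ell\log m\rceil,\quad K=\frac12\Bigl(\frac h{7L}\Bigr)^7 .
\]
By \eqref{eq:range}, we have $\ell\to\infty$, $L=o(m)$ and $K=s^{7-o(1)}$, so $m=o(K)$. Let $t$ be the largest even integer less than $K\binom{m_0}a$. Then $t\le m^\ell\le2^L$.

Call $E\subseteq\F_2^j$ \emph{robust} if every polynomial of degree at most $a$ that does not vanish on $E$ is nonzero on at least $2^h$ points of $E$. Unions of robust sets are robust. So each $E$ has a largest robust subset $\core(E)$, and this is monotone in $E$. From a set that is not robust we can delete the support of an offending polynomial. This removes fewer than $2^h$ points and lowers $\rk_a$. Repeating the step gives
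\begin{equation}\label{eq:core}
|E\setminus\core(E)|\le2^h\,\rk_a(E).
\end{equation}

\begin{claim}\label{clm:growth}
If $E$ is robust and $\rk_{\ell-1}(E)\le t$, then $\rk_a(E)\le t/K$.
\end{claim}
\begin{proof}
Assume $E\ne\emptyset$. Let $A$ and $B$ be the functions on $E$ of degree at most $a$ and at most $7$, respectively. Put $K'=\dim AB/\dim A=\rk_{\ell-1}(E)/\rk_a(E)$. Take $A'$ from Lemma~\ref{lem:plunnecke}, and a nonzero $g\in A'$. The support of $g$ has at least $2^h$ points, so \eqref{eq:wei} gives
\[
(2K)^L\le\binom h{7L}\le\dim gB^L\le K'^L\,t\le(2K')^L .
\]
Thus $K'\ge K$.
\end{proof}

\begin{claim}\label{clm:moment}
Independent uniform points $x_1,\dots,x_t\in\F_2^m$ satisfy $\sum_iv_\ell(x_i)=0$ with probability at most $2^{-(1-o(1))s't}$.
\end{claim}
\begin{proof}
Write $x^{(j)}$ for the first $j$ coordinates of $x$. For $m_0\le j<m$ and $i\le t+1$, put
\[
E_{i,j}=\cl_{\ell-1}\{x_1^{(j)},\dots,x_{i-1}^{(j)}\},\qquad C_j=\cl_a(\core(E_{t+1,j})).
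\]
Call $i$ \emph{exceptional} if $x_i^{(j)}\in E_{i,j}\setminus\core(E_{i,j})$ for some $j$. Given the earlier points, this has probability at most $s't2^{h-m_0}\le2^{-m/2}$, by \eqref{eq:core}. Let $\eta=2s'/m=o(1)$. More than $\eta t$ indices are exceptional with probability at most $2^t2^{-s't}$. It remains to count the zero-sum tuples with at most $\eta t$ exceptional indices.

By Claim~\ref{clm:growth}, $\rk_a(C_j)\le t/K<\binom{m_0}a$. So $|C_j|<2^{m_0}$ by \eqref{eq:wei}. Moreover $C_j$ is the closure of at most $t/K$ points. Hence there are at most $2^{(m+1)s't/K}=2^{o(s't)}$ possible sequences $(C_j)$.

For exceptional $i$ put $j_i=m$. Otherwise let $j_i\in[m_0,m]$ be least such that $x_i^{(j)}\notin C_j$ for all $j_i\le j<m$. Record the sets $C_j$, the exceptional indices, the numbers $j_i$ and the prefixes $x_i^{(j_i)}$. If $i$ is not exceptional, then $j_i=m_0$ or $x_i^{(j_i-1)}\in C_{j_i-1}$, so its prefix has at most $2^{m_0+1}$ possible values. The number of records is thus at most
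\[
2^{o(s't)}\cdot2^t\cdot(s'+1)^t\cdot2^{(m_0+1)t}\cdot2^{\eta s't}=2^{mt-(1-o(1))s't}.
\]

We show that the record determines the zero-sum tuple. It contains all $x_i^{(m_0)}$. Suppose all $x_i^{(j)}$ are known. The zero-sum condition implies
\[
\sum_ix_{i,j+1}\,v_{\ell-1}(x_i^{(j)})=0 .
\]
The bits $x_{i,j+1}$ missing from the record are those with $j_i\le j$. Such an $i$ is not exceptional, and $x_i^{(j)}\notin C_j\supseteq\core(E_{i,j})$. Hence $x_i^{(j)}\notin E_{i,j}$. The vectors multiplying the missing bits are therefore linearly independent, and the equation determines these bits.
\end{proof}

Expanding the power shows that $\E_U\,\mu(\Phi+U)^t$ is at most the probability in Claim~\ref{clm:moment}. By Markov's inequality, $\Pr[\bias(\Phi+U)\ge2^{-s}]\le2^{-\eps st/2}$. Finally,
\[
\frac{\binom{m_0}a}{\binom ma}\ge\Bigl(1-\frac{s'}{m-\ell}\Bigr)^\ell=e^{-(1+\eps+o(1))\omega},\qquad
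sK\,\frac{\binom ma}{\binom m\ell}=\Omega\Bigl(sK\,\frac{\ell^8}{m^8}\Bigr)=\Omega\Bigl(\frac\omega{\log^7m}\Bigr).
\]
Since $\log\log m=o(\omega)$, we obtain $\eps st/2\ge e^{-(1+\eps+o(1))\omega}\binom m\ell$. As $\eps$ was arbitrary, Theorem C follows. \qed

\begin{remark}\label{rem:tight}
For integer $s$, the polynomial $U$ vanishes on a fixed subspace of codimension $s-1$ with probability $2^{-N(m-s+1,\ell)}$. Given this event, $\mu(U)$ has mean $2^{1-s}$, and so is at least $2^{-s}$ with probability at least $2^{-s}$. Since $N(m-s+1,\ell)=e^{-(1+o(1))\omega}\binom m\ell$, the value of $\theta$ is optimal.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Let the set have density $2^{-\Delta}$. Choose $g$ uniformly from it, and choose $Q$ with top part $g$ and $\mu(Q)\ge2^{-s}$. Put $r=\lfloor\sqrt s\rfloor$ and $m'=m-r$. The mean of $(-1)^Q$ on a random affine subspace of dimension $m'$ has variance at most $2^{-m'}$. So after some fixed invertible linear change of variables,
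\[
\Pr_{g,\;y\in\F_2^r}\bigl[\mu(Q(\cdot,y))\ge2^{-s-1}\bigr]\ge1/2 .
\]
The change of variables permutes the top parts, so $\Delta_j\le\Delta$ for all $j$. Theorem C, \eqref{eq:event} and Lemma~\ref{lem:entropy} now give
\[
\tfrac12e^{-(1+o(1))\omega}\binom{m'}\ell-1\le D_{m'}\le\Delta+2^{-r}N(m,\ell).
\]
Here $\binom{m'}\ell=e^{-o(\omega)}\binom m\ell$ and $N(m,\ell)\le2\binom m\ell$. The terms $1$ and $2^{-r}N(m,\ell)$ are negligible because $\omega=o(\ell)$ and $\omega=o(r)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:linear}}

We use the sharp threshold theorem for symmetric events~\cite{Tal,FK}. Consider an increasing event on $\nu$ independent $p$-biased bits that is invariant under a transitive group. Its probability $\psi(p)$ satisfies
\begin{equation}\label{eq:threshold}
\psi'(p)\ge\frac{c\log\nu}{p\log(2/p)}\,\psi(p)(1-\psi(p)),
\end{equation}
where $c>0$ is absolute.

\paragraph*{Random sets are nearly independent.}
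This step follows~\cite{KKMPSU}. Put $R=2^{-m}N(m,d)$. Let $S_p\subseteq\F_2^m$ contain each point independently with probability $p$, and let $\psi(p)=\Pr[0\in\cl_d(S_p\setminus\{0\})]$. This event is invariant under $\mathrm{GL}_m(\F_2)$, so \eqref{eq:threshold} holds with $\nu=2^m-1$. By translation invariance, $\frac{\mathrm d}{\mathrm dp}\E\,\rk_d(S_p)=2^m(1-\psi(p))$. Hence
\[
\int_0^1(1-\psi)=R,\qquad \E\bigl[|S_p|-\rk_d(S_p)\bigr]\le2^mp\,\psi(p).
\]
Let $p_0=(1-2/k)R$ and $p_1=(1-1/k)R$. We claim that $\psi(p_0)<2^{-2k}$. By \eqref{eq:threshold}, $\ln\frac\psi{1-\psi}$ grows by $\Omega(m/k^2)=\Omega(k^2)$ between $p_0$ and $p_1$. If the claim failed, we would get $1-\psi(p_1)\le2^{-\Omega(k^2)}$. Then $R\le p_1+2^{-\Omega(k^2)}<R$, a contradiction.

\paragraph*{From rank to bias.}
This step is a case of Samorodnitsky's inequality~\cite{Sam}, which has a short proof. For uniform $U\in\poly(m,d)$ and weights $\tau_x\in[0,1]$, put
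\[
Z=\E_U\prod_x\bigl(1+\tau_x(-1)^{U(x)}\bigr)=\sum_{T:\ \sum_{x\in T}v_d(x)=0}\ \prod_{x\in T}\tau_x .
\]
As a function of one weight, $Z=\alpha(1+\gamma\tau_x)$. The second expression shows that $\alpha\ge1$ and $\gamma\ge0$. The first, evaluated at $\tau_x=-1$, shows that $\gamma\le1$.

Let $\tau=2^{p_0}-1$, so that $p_0\ln2\le\tau\le p_0$. By concavity in $\gamma$, we have $1+\gamma\tau\le(1+\gamma)^{p_0}$. So replacing one weight $\tau$ by a $p_0$-biased bit does not decrease the expectation of $\log Z$. Doing this for every weight gives
\[
\log Z(\tau,\dots,\tau)\le\E\bigl[|S_{p_0}|-\rk_d(S_{p_0})\bigr]\le2^mp_02^{-2k}.
\]
For every positive function $\Psi$, Jensen's inequality gives $\E\log\Psi(Q)\le D(Q)+\log\E\,\Psi(U)$. Apply this to $\Psi(Q)=\prod_x(1+\tau(-1)^{Q(x)})$, and use $\ln(1\pm\tau)\ge\pm\tau-\tau^2$. We get
\[
\frac{2^m\tau}{\ln2}\bigl(\E\,\mu(Q)-\tau\bigr)\le D(Q)+2^mp_02^{-2k}.
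\]
Thus $\E\,\mu(Q)\le D(Q)/(2^mp_0)+2^{-2k}+\tau$, which proves the lemma. \qed

\appendix
\section{Two matching estimates}\label{app}

Both proofs count violations of Hall's condition, following Erd\H{o}s and R\'enyi~\cite{ER}.

\begin{proof}[Proof of Lemma~\ref{lem:fold1}]
Let each vertex of $[m]$ choose $w$ neighbours in $[d]$, independently and uniformly. For $|J|\le3$, the rank of $(\phi_i)_{i\in J}$ is the number of neighbours of $J$. Since $w=o(d)$, this is a binomial variable with mean $(0.95-o(1))k|J|$. By Chernoff's bound, with probability $1-d^3e^{-\Omega(k)}$ the degrees on $[d]$ are at most $k$ and $\phi$ is thin.

Fix $j\in\{0,1\}$ and $S\subseteq[m]$ of size $d-j$. If $S$ is unmatchable, there are $X\subseteq S$ and $Y\subseteq[d]$ with $|X|+|Y|=d+1$ and no edge between them. Here $|X|\ge2$ and $|Y|\ge j+1$, so $v=\min\{|X|,|Y|\}\ge j+1$. For given sizes, such a pair exists with probability at most
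\[
\binom dv\binom d{v-1}\Bigl(1-\frac{|Y|}d\Bigr)^{w|X|}\le d^{2v}\exp\Bigl(-\frac{wv(d+1-v)}d\Bigr).
\]
Now $v(d+1-v)/d\ge\max\{v/2,\,(j+1)(1-1/d)\}$ and $\log d=o(w)$. Summing over the sizes gives $\E\,\delta_{d-j}\le e^{-(j+1-o(1))w}$. By Markov's inequality, both required bounds hold with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fold2}]
Give each $i\in[d]$ exactly $k$ half-edges. Split the half-edges into $\lfloor k/2\rfloor$ full rounds, each containing two from every $i$. If $k$ is odd, the remaining ones form one more round. Map each round to $[M]$ by an independent uniform injection. It suffices to show that a fixed $d$-set $S$ is unmatchable with probability at most $(1+o(1))\beta$. Note that $d=O(2^k)$ and $\beta=\Theta(d2^{-k})$.

Suppose the graph between $[d]$ and $S$ has no perfect matching. In this graph take a smallest set $X$, on either side, with fewer than $v=|X|$ neighbours. By minimality, $X$ has exactly $v-1$ neighbours, each of them is adjacent to at least two vertices of $X$, and $v\le(d+1)/2$.

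\paragraph*{The case $X\subseteq S$.}
Some $d-v+1$ vertices of $[d]$ avoid $X$. In one full round this has probability at most $(1-2(d-v+1)/M)^v\le(v/d+o(1))^v$. So the case has probability at most
\[
\sum_v\Bigl[(ed/v)^2\,(v/d+o(1))^{\lfloor k/2\rfloor}\Bigr]^v .
\]
The bracket is at most $2^{-4k}$ when $v\le2^{-14}d$, and at most $1/2$ otherwise. As $d\ge k^4$, the sum is $o(\beta)$.

\paragraph*{The case $X\subseteq[d]$ and $v\ge2$.}
Choose $X$, its neighbourhood $Y\subseteq S$, and for each vertex of $Y$ two half-edges of $X$ that land on it. Expose the half-edges of $X$ one at a time. At most $2v-1\le d$ targets are occupied in any round, so a chosen half-edge lands as prescribed with probability at most $1/d$. Every other half-edge must avoid the still unoccupied set $S\setminus Y$. It does so with probability at most $q_v=1-(d-v+1)/M\le\frac12+\frac v{2d}+o(1)$. The case thus has probability at most
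\[
\sum_{v\ge2}\binom dv\binom d{v-1}\Bigl(\frac{kv}d\Bigr)^{2v-2}q_v^{(k-2)v}\le d\sum_{v\ge2}\bigl(e^2k^2q_v^{k-2}\bigr)^v .
\]
We have $q_v\le0.6$ for $v\le d/10$, and $q_v\le0.8$ always. So this is at most $d2^{-1.4k}+d2^{1-d/10}=o(\beta)$.

\paragraph*{The case $X\subseteq[d]$ and $v=1$.}
For fixed $j$, any $j$ given vertices of $[d]$ all avoid $S$ with probability
\[
\bigl(\tfrac12+O(\sqrt{k/d})\bigr)^{kj}=(1+o(1))2^{-kj}.
\]
If $d2^{-k}\to0$, a union bound gives $(1+o(1))d2^{-k}=(1+o(1))\beta$. If $d2^{-k}\to c>0$, then by the method of moments the number of vertices avoiding $S$ is asymptotically Poisson with mean $c$. It is then positive with probability $1-e^{-c}+o(1)=(1+o(1))\beta$.
\end{proof}

\end{document}
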